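\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}

\title{Which periodic boundaries admit simple formulas for lattice paths?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapman, Chow, Khetan, Moulton and Waters gave simple formulas, refined by
corners, for lattice paths that avoid a regular staircase and have special
endpoints. We extend their theorem to a class of periodic boundaries that
includes every boundary whose risers have two arbitrary heights arranged in a
Christoffel pattern. We then prove a converse: for every periodic boundary of
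slope other than~$1$, we find all pairs of endpoints for which the number of
paths is a sum of hypergeometric terms.

\medskip\noindent
\emph{Keywords:} ballot problem, staircase, Christoffel word, cycle lemma,
closed form, monodromy
\end{abstract}

\section{Background and main results}

Our lattice paths are made of the steps $E=(1,0)$ and $N=(0,1)$. Once its
starting point is fixed, we identify a path with its word in these two letters.

The generalized ballot theorem counts the paths below a line $x=ky$, for a
positive integer $k$, by a difference of two binomial terms. For an arbitrary
periodic boundary the generating functions are algebraic \cite{MN,KMSY}. For
lines of rational slope there are explicit sums \cite{Biz,BW,VVG}, but the
number of terms grows with the length of the path. Chapman, Chow, Khetan,
Moulton and Waters \cite{CCKMW} discovered that two-term formulas survive for
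regular staircases, at two special pairs of endpoints. They asked about other
endpoints and about further generalizations. We extend their theorem, and then
show, for every slope except~$1$, exactly where simple formulas stop.

\begin{defn}
Let $s,t$ be positive integers. A \emph{barrier} with period $w=(s,t)$ is a set
$B=\{(x,y)\in\Z^2: y\ge\eta(x)\}$, where $\eta:\Z\to\Z$ is nondecreasing and
$\eta(x+s)=\eta(x)+t$. Its \emph{risers} are the numbers $\eta(x)-\eta(x-1)$.
Points outside $B$ are \emph{free}, and $G(P,Q)$ is the number of paths from
$P$ to $Q$ that avoid $B$. The \emph{staircase} $A$ is the barrier with
$\eta(x)=t\lceil x/s\rceil$.
\end{defn}

Thus $A+p$ is the smallest barrier with period $w$ containing the point $p$. We
write $p\equiv q$ if $p-q\in\Z w$. By \emph{reflection} we mean
$(x,y)\mapsto(-y,-x)$. It takes a barrier with period $(s,t)$ to one with period
$(t,s)$, and it exchanges the two ends of every path.

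\begin{defn}
A \emph{slide} of $B$ is a point $v=(l,m)$ such that
\[
v\notin B,\qquad v+(-1,1)\in B,\qquad B+v=B\cup(A+v).
\]
Its \emph{area} $\Delta=tl-sm>0$ is the number of points of
$(B+v)\setminus B$ modulo $w$.
\end{defn}

Informally, translation by $v$ adds one hook per period to $B$. A \emph{cyclic
corner} of a word is an occurrence of $NE$ when the word is read cyclically.

\begin{thm}\label{thm:slide}
Let $v$ be a slide of $B$ with area $\Delta$, and let $n$ be an integer. Take
$S$ and $(a,b)$ in either of the following ways.
\begin{enumerate}
\item $S=S_1$ is the set of paths from $(0,0)$ to $nw+v$ that avoid $B-v$ and
meet $B$ only in the column $x=0$, and $(a,b)=nw+v$.
\item $S=S_2$ is the set of paths from $v$ to $nw$ that avoid $B-v$ and meet
$B$ only in the row $y=tn$, and $(a,b)=nw-v$.
\end{enumerate}
Suppose that $a,b\ge2$. Then for every word with $a$ letters $E$ and $b$ letters
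$N$, exactly $\Delta$ of its $a+b$ cyclic shifts, counted with multiplicity, lie
in $S$. Consequently
\begin{equation}\label{eq:total}
|S|=\frac{\Delta}{a+b}\binom{a+b}{a},
\end{equation}
and the number of paths in $S$ with $c\ge1$ cyclic corners is
\begin{equation}\label{eq:corners}
\frac{\Delta}{c}\binom{a-1}{c-1}\binom{b-1}{c-1}.
\end{equation}
\end{thm}

Apart from trivial small cases, the main theorem of \cite{CCKMW} is
\eqref{eq:corners} for $B=A$, $v=(1,0)$, $\Delta=t$. Their boundary $A_{s,t}$ is
the edge of $A$ from $(0,t)$ onward, their first set of paths is $S_1$, and their
second is $S_2$ with the final north step deleted. Their two differences of
binomial terms factor as in \eqref{eq:corners}. Theorem~\ref{thm:slide} also
gives the distribution of any other shift-invariant statistic, such as the
lengths of all cyclic runs.

\begin{defn}
Let $s,k$ be coprime positive integers, and let $\alpha\ge0$ and $\Delta\ge1$ be
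integers. The \emph{Christoffel barrier} with these parameters is given by
\[
\eta(x)=\alpha x+\Delta\lceil kx/s\rceil,\qquad t=\alpha s+\Delta k .
\]
Its \emph{base point}, defined modulo $w$, is $v=(l,\eta(l)-\Delta)$, where
$kl\equiv1\pmod s$.
\end{defn}

\begin{cor}\label{cor:chr}
Let $B$ be a Christoffel barrier with base point $v$, and let $(a,b)=nw-v$ with
$a,b\ge2$. The paths $\pi$ from $v$ to $(sn,tn-1)$ that avoid $B$ are counted by
\eqref{eq:total}. Those for which $N\pi N$ has $c$ occurrences of $NE$ are
counted by \eqref{eq:corners}.
\end{cor}

For example, $(s,k,\alpha,\Delta)=(5,2,1,2)$ gives the risers $3,1,3,1,1$, and
there are $\frac{2}{14n-8}\binom{14n-8}{5n-3}$ paths from $(3,5)$ to $(5n,9n-1)$.

The closest earlier result is that of Irving and Rattan \cite{IR}, who evaluate
the \emph{sum} of the path counts over all cyclic shifts of a boundary. They
deduce formulas for staircases and for boundaries with two alternating steps;
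the latter go back to Tamm \cite{Ta}. The unrefined count in
Corollary~\ref{cor:chr} can also be extracted from their sum. Their refinement by
corners does not apply, since it requires the endpoint to lie below every shift.
When $\Delta=1$, \eqref{eq:total} and \eqref{eq:corners} are the rational Catalan
and Narayana numbers \cite{Biz,ARW}. Our proof of Theorem~\ref{thm:slide} is a
form of the cycle lemma \cite{DM,Ra}; related forms appear in
\cite{CCKMW,IR,NT,ADDL}.

Our second and principal result is the converse. A \emph{hypergeometric term} is
a sequence $h(n)$ with $h(n+1)/h(n)\in\C(n)$. As in \cite{PWZ}, a sequence has a
\emph{closed form} if for large $n$ it is the sum of a fixed number of such terms.

If $s=1$ or $t=1$, then $G(P,Q+nw)$ always has a closed form, because Pascal's
recurrence reduces it to a fixed combination of ballot numbers. In general we
must allow for forced steps. For free $P$ and $Q$, let $P^\to$ be the first of
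$P,P+E,\dots$ whose north neighbor is free, and let $Q^\downarrow$ be the first
of $Q,Q-N,\dots$ whose west neighbor is free. Replacing $P,Q$ by
$P^\to,Q^\downarrow$ does not change $G(P,Q+nw)$ for large $n$.

\begin{thm}\label{thm:converse}
Let $B$ be a barrier with minimal period $w=(s,t)$, where $s,t\ge2$ and $s\ne t$,
and let $P,Q$ be free. Then $G(P,Q+nw)$ has a closed form if and only if, after a
translation and possibly a reflection of the whole configuration, $B$ is a
Christoffel barrier with base point $v$, and
\[
P^\to\equiv v^\to,\qquad Q^\downarrow\equiv(0,-1)^\downarrow .
\]
\end{thm}

We know of no earlier converse of this kind. In particular, the endpoints found
in \cite{CCKMW} are the only possible ones.

\begin{cor}\label{cor:stair}
Let $B=A$, with $s,t\ge2$ and $s\ne t$, and let $P,Q$ be free.
\begin{enumerate}
\item $G(P,Q+nw)$ has a closed form if and only if $P\equiv(1,0)$ and
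$Q\equiv(0,-1)$.
\item The number of paths from $(0,0)$ to $Q+nw$ avoiding the path $A_{s,t}$ has
a closed form if and only if $Q\equiv(1,j)$ with $-1\le j<t$.
\end{enumerate}
\end{cor}

The proof of Theorem~\ref{thm:converse} begins with the method of Gessel
\cite{Ge} and of Kung, de Mier, Sun and Yan \cite{KMSY}, which expresses the
generating function through the roots of $X^s(1-X)^t=z$. A closed form restricts
the monodromy of this function. We show that this forces a certain matrix to be
a Cauchy matrix, and we then recover $B$, $P$ and $Q$ from expansions at $z=0$.

The classification for $s=t$ remains open, and Theorem~\ref{thm:converse} is
false there. Take $B=\{y>x\}\cup\Z(3,3)$, which is its own reflection and has
three distinct risers. With $C_n$ the Catalan numbers, the paths from $(1,0)$ to
$(3n,3n-1)$ have generating function $1-1/\sum_n C_{3n}z^n$. Let $y_1,y_2,y_3$
be the cube roots of $z$. The quantities $a_j=\sqrt{1-4y_j}/y_j$ have power sums
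$p_1=-6\sum_n C_{3n}z^n$, $p_2=0$ and $p_4=-24/z$. Newton's identity
$p_4=p_1(p_3+a_1a_2a_3)$ then gives
\[
\frac{4}{\sum_n C_{3n}z^n}=\sqrt{1-64z}+\sum_{j=1}^3(1-4y_j)^{3/2},
\]
so the count is a sum of two hypergeometric terms.

\section{Proofs of Theorem \ref{thm:slide} and Corollary \ref{cor:chr}}

Call the points $(x,\eta(x))$ \emph{exits}. A path that starts at a free point
and meets $B$ does so first at an exit, by a north step.

\begin{proof}[Proof of Theorem \ref{thm:slide}]
Reflection preserves slides and their areas and exchanges the two parts of the
theorem, so we treat only $S_2$.

Put $V=nw-v$. Repeat the given word to form a path $(p_j)_{j\in\Z}$ with
$p_{j+a+b}=p_j+V$. For an exit $e$, call $(j,e)$ \emph{good} if the $a+b$ steps
leading to $p_j$, translated so as to end at $e$, meet $B$ only at $e$. Since
$B\subset B+v$, the set of free points is closed under adding $-V$. So $(j,e)$ is
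good exactly when $p_j$ is the first point of the whole path in $B+p_j-e$.

The form $tx-sy$ is bounded on the exits and takes the value $-\Delta$ at $V$.
Hence for every $d\in\Z^2$ the path has a first point $p_j$ in $B+d$, and
$d\mapsto(j,p_j-d)$ is a bijection from $\Z^2$ to the good pairs. Adding $w$ to
$d$ subtracts $w$ from $e$, and adding $V$ to $d$ adds $a+b$ to $j$. Therefore,
with $j$ taken modulo $a+b$ and $e$ modulo $w$, there are $|\det(w,V)|=\Delta$
good pairs.

We match these with the cyclic shifts in $S_2$. If $(j,e)$ is good, then $e+v$ is
free and lies in $B+v$, so $e\in A$. As $A\subset B$, the point $e$ is an exit of
$A$, and it has a unique representative $nw-iE$ with $0\le i<s$. The translated
steps then start at $v-iE$. The north neighbors of $v-E,v-2E,\dots$ lie in $B$,
and the first north step is not the last step, because $b\ge2$. So these steps
spell a word $E^i\pi N$. The path $\pi NE^i$ from $v$ meets $B$ only at the
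points $nw-i'E$ with $0\le i'\le i$. These are outside $B-v$ because $v-i'E$ is
free. Thus $\pi NE^i\in S_2$.

Conversely, a word in $S_2$ is uniquely of the form $\pi NE^i$. Then $nw-iE$ is
an exit and $v-iE$ is free, so $E^i\pi N$ gives a good pair. The two
constructions are mutually inverse, which proves the first assertion.

It follows that $|W\cap S|=\Delta|W|/(a+b)$ for every shift-invariant set $W$ of
words with these letters. Taking all words gives \eqref{eq:total}. The words with
$c$ cyclic corners number $\frac{a+b}{c}\binom{a-1}{c-1}\binom{b-1}{c-1}$, as one
sees by marking a corner and listing the run lengths from there. This gives
\eqref{eq:corners}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chr}]
Write $v=(l,m)$. From $kl\equiv1\pmod s$ we get
\begin{equation}\label{eq:column}
\eta(x)-\eta(x-l)=
\begin{cases}m+\Delta&\text{if }x\equiv l\pmod s,\\ m&\text{otherwise.}\end{cases}
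\end{equation}
So $B+v$ consists of $B$ and, in each period, a column of $\Delta$ points with
lowest point $v$. Moreover $\eta(l-1)\le\eta(l)-\Delta=m$, so $v-E\in B$. Hence
$v$ is a slide of area $\Delta$, and $nw-E\in B-v$. The paths in $S_2$ are
therefore the paths $\pi N$ with $\pi$ as in the statement. The cyclic corners of
$\pi N$ correspond to the occurrences of $NE$ in $N\pi N$.
\end{proof}

\section{Proofs of Theorem \ref{thm:converse} and Corollary \ref{cor:stair}}

In this section $w$ is the minimal period of $B$, with $s,t\ge2$ and $s\ne t$.

Put $Y=1-X$, write $[p]=X^xY^y$ for $p=(x,y)$, and let $z=[w]$. The fields
$L_0=\C((X))$ and $L_1=\C((Y))$ are extensions of $K=\C((z))$ of degrees $s$
and~$t$. We write $\ord$ for the order in $X$ or in $Y$, respectively. In either
field,
\begin{equation}\label{eq:notK}
[p]\in K\quad\text{only if}\quad p\equiv0 .
\end{equation}
Indeed, in $L_0$ we may divide by a power of $z$ to get $p=(0,y)$, and an element
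of $K$ of order $0$ has no linear term, so $y=0$. The case of $L_1$ is the same.

The equation $X^sY^t=z$ has $s$ \emph{small} roots $\xi$, which tend to $0$ as
$z\to0$, and $t$ \emph{large} roots $\zeta$, which tend to $1$. Evaluation at
these roots gives the $K$-embeddings of $L_0$ and of $L_1$ in the field of
Puiseux series. Let $\omega=1/(sY-tX)$. Since $\omega\,dz/z=dX/(XY)$, the
compatibility of residues with traces gives
\begin{equation}\label{eq:T}
T(u):=\sum_\xi(u\omega)(\xi)=\sum_{n\in\Z}z^n\Res_{X=0}\frac{u\,[-nw]\,dX}{XY}
\qquad(u\in L_0).
\end{equation}
Thus the order of $T(u)$ in $z$ is at least $\lceil(\ord u)/s\rceil$, with
equality if $s\mid\ord u$.

For $p=(x,y)$, let $b_0(p)$ be the coefficient of $X^x$ in $(1-X)^{-y-1}$, and
let $b_1(p)$ be that of $Y^y$ in $(1-Y)^{-x-1}$. Both equal the number of paths
with displacement $p$, except that $b_0$ may differ from it when $x\ge0>x+y$, and
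$b_1$ when $y\ge0>x+y$. In particular $b_1(Q-e)$ is the true count when $Q$ is
free and $e\in B$. By \eqref{eq:T} and its analogue for $L_1$,
\begin{equation}\label{eq:b}
\sum_\xi([-p]\omega)(\xi)=\sum_n b_0(p+nw)z^n,\quad
\sum_\zeta([-p]\omega)(\zeta)=-\sum_n b_1(p+nw)z^n .
\end{equation}

Call the easternmost point of $B$ in each row an \emph{entry}. For free $P,Q$, an
exit $e$ and an entry $e'$, let $h(P,e)$ and $h(e',Q)$ count the paths from $P$
to $e$ and from $e'$ to $Q$ that have only one point in $B$. Iterating the
relation $X+Y=1$ yields
\begin{equation}\label{eq:harm}
[P]=\sum_e h(P,e)[e]\ \text{ in }L_0,\qquad
[-Q]=\sum_{e'}h(e',Q)[-e']\ \text{ in }L_1,
\end{equation}
since the terms from paths that have not yet met $B$ tend to zero. Define the
corresponding differences in the opposite fields:
\[
f_P=[P]-\sum_e h(P,e)[e]\in L_1,\qquad
g_Q=[-Q]-\sum_{e'}h(e',Q)[-e']\in L_0 .
\]
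Then $f_P=f_{P^\to}$ and $g_Q=g_{Q^\downarrow}$. If $P=P^\to$ and
$Q=Q^\downarrow$, then
\begin{equation}\label{eq:expand}
f_P=[P]\bigl(1-h_PY^2+O(Y^3)\bigr),\qquad g_Q=[-Q]\bigl(1+O(X^2)\bigr),
\end{equation}
where $h_P$ is the sum of $h(P,e)$ over the exits two rows above $P$.

There is one exit in each column, so there is a unique continuous $\C$-linear map
$\Phi:L_0\to L_1$ with $\Phi[e]=[e]$ for all exits $e$. It is $K$-linear, and
$f_P=[P]-\Phi[P]$. Define the \emph{profile} of a map $\Psi:L_0\to L_1$ to be the
function $x\mapsto\min\{\ord\Psi(u):\ord u\ge x\}$. The profile of $\Phi$ is
$\eta$. Let $C$ be the matrix such that
$(\Phi u)(\zeta)=\sum_\xi u(\xi)C(\xi,\zeta)$ for all $u\in L_0$.

Finally, regard each $[p]$ as a vector indexed by all $s+t$ roots, and let
$\langle u,u'\rangle$ be the sum of $uu'\omega$ over the roots. The exits span,
over the Puiseux series, the space $\cE$ of vectors with
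$u(\zeta)=\sum_\xi u(\xi)C(\xi,\zeta)$. For an exit $e$ and an entry $e'$, the
coordinates of $e'-e$ are both nonnegative or both negative, so \eqref{eq:b}
gives $\langle[e],[-e']\rangle=0$. With \eqref{eq:harm}, this implies
\begin{equation}\label{eq:pair}
\langle u,[-Q]\rangle=\sum_\xi(u\,\omega\,g_Q)(\xi)\qquad(u\in\cE).
\end{equation}
In particular $T(g_Q[e])=\sum_n(b_0-b_1)(Q+nw-e)z^n$. If $Q=e_0-N$ for an exit
$e_0$, then a displacement $(x,y)=Q+nw-e$ with $x\ge0$ has $y\ge-1$, so only
$(0,-1)$ can contribute. Therefore
\begin{equation}\label{eq:dual}
T(g_{e_0-N}[e_0])=1,\qquad T(g_{e_0-N}[e])=0\ \text{ for exits }e\not\equiv e_0 .
\end{equation}

\begin{prop}\label{prop:key}
Let $\mathcal P$ be a finite nonempty set of free points, let $Q$ be free, and
put $f=\sum_{P\in\mathcal P}f_P$ and $g=g_Q$. If
$\sum_{P\in\mathcal P}G(P,Q+nw)$ has a closed form, then there are
$r_0\in L_0\setminus K$ and $r_1\in L_1\setminus K$ such that
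\begin{equation}\label{eq:key}
r_1\Phi(u)-\Phi(r_0u)=T(gu)f\qquad\text{for all }u\in L_0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:expand}, $f$ and $g$ are nonzero. Put
\[
M(\xi,\zeta)=\frac{C(\xi,\zeta)}{(\omega g)(\xi)\,f(\zeta)} .
\]
We shall show that $M$ is a Cauchy matrix.

\emph{Step 1: the generating function and its conjugates.}
Let $I$ be a set of $s$ roots such that restriction of $\cE$ to the coordinates
in $I$ is bijective. Let $f^I$ be the vector in $\sum_P[P]+\cE$ that vanishes on
$I$, and put $F(I)=\langle f^I,[-Q]\rangle$. The set $I_0$ of small roots
qualifies, and $f^{I_0}(\zeta)=f(\zeta)$ by \eqref{eq:harm}. Sorting paths by
their first point in $B$ gives
\[
G(P,Q+nw)=b_1(Q+nw-P)-\sum_e h(P,e)\,b_1(Q+nw-e)
\]
for all but finitely many $n$. By \eqref{eq:b}, our generating function therefore
differs from $-F(I_0)$ by a Laurent polynomial in $z$.

By Cramer's rule $F(I)$ is a rational function of the roots. So for $\sigma$ in
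the monodromy group $\Gamma$ of the roots, $\sigma I_0$ qualifies and
$\sigma F(I_0)=F(\sigma I_0)$. Suppose that a qualifying $I$ arises from $I_0$ by
replacing $\xi_1,\dots,\xi_j$ with $\zeta_1,\dots,\zeta_j$. The vector
$f^{I_0}-f^I\in\cE$ vanishes at the other small roots and equals $f$ at each
$\zeta_i$. Solving for its values at the $\xi_i$ and using \eqref{eq:pair}, we get
\begin{equation}\label{eq:jump}
F(I_0)-F(I)=\text{the sum of the entries of }
\bigl(M(\xi_i,\zeta_{i'})\bigr)_{1\le i,i'\le j}^{-1}.
\end{equation}

\emph{Step 2: the group.}
The finite critical values of $X^sY^t$ are $0$ and the value $z_c$ at the simple
critical point $X=s/(s+t)$. So the transitive group $\Gamma$ is generated by an
element $\sigma_0$ with two cycles, of lengths $s$ and $t$, and a transposition.
The conjugates of the transposition generate the product of the symmetric groups
on certain sets, which we call \emph{blocks}. As $\sigma_0$ permutes the blocks
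cyclically, their number divides $\gamma=\gcd(s,t)$. On the other hand,
$[w/\gamma]$ takes $\gamma$ values on the roots, and it is constant on blocks
because $z^{1/\gamma}$ is unramified at $z_c$. So the blocks are the level sets
of $[w/\gamma]$. Each has $s/\gamma$ small roots and $t/\gamma$ large ones.

A \emph{swap} is a transposition of a small root and a large root in the same
block. Every swap is conjugate in $\Gamma$ to the local monodromy at $z_c$.

\emph{Step 3: additivity.}
Write the closed form as $\sum h_i(n)$, with no ratio $h_i/h_{i'}$ rational.
Applying first-order recurrence operators that kill the other terms one at a
time leaves a nonzero rational multiple of $h_i$. So each $h_i$ grows at most
exponentially, and its term ratio is bounded. Up to a polynomial right-hand side,
its generating function thus satisfies a linear differential equation that
either has no singularity outside $\{0,\infty\}$ or is a rescaled generalized
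hypergeometric equation.

By Pochhammer's theorem \cite[Section 2]{BH}, the local monodromy $\tau$ of a
generalized hypergeometric equation at its finite nonzero singularity satisfies
$\rank(1-\tau)\le1$. This bound passes to composition factors, and Laurent
polynomials contribute only trivial factors. Consequently, on each irreducible
summand $U$ of the $\C$-span of the conjugates of $F(I_0)$, every swap $\tau$ has
$\rank(1-\tau)\le1$.

Let $\tau,\tau'$ be disjoint swaps, and let $F_U$ be the component of $F(I_0)$ in
$U$. Since $\tau$ and $\tau'$ are commuting involutions, either
$(1-\tau)(1-\tau')=0$ on $U$, or $\tau=\tau'$ on $U$. Consider the second case.
Because $s/\gamma\ne t/\gamma$, the block of $\tau$ contains a transposition
$\rho$ that fixes $I_0$, shares exactly one root with $\tau$, and is disjoint
from $\tau'$. On $U$ it commutes with $\tau$, and then
$\tau\rho\tau=\rho\tau\rho$ gives $\tau=\rho$. Hence $\tau F_U=\rho F_U=F_U$.

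Thus $(1-\tau)(1-\tau')F(I_0)=0$. For pairwise disjoint swaps it follows that
\begin{equation}\label{eq:add}
F(I_0)-F(\tau_1\cdots\tau_jI_0)=\sum_{i=1}^j\bigl(F(I_0)-F(\tau_iI_0)\bigr).
\end{equation}

\emph{Step 4: one block.}
For a swap $\tau=(\xi\ \zeta)$, \eqref{eq:jump} gives
$F(I_0)-F(\tau I_0)=1/M(\xi,\zeta)\ne0$. Two small roots and two large roots of
one block can be paired into swaps in two ways, with the same left side in
\eqref{eq:add}. Hence there is a function $r$ on the roots such that
\begin{equation}\label{eq:cauchy}
1/M(\xi,\zeta)=r(\zeta)-r(\xi)
\end{equation}
whenever $\xi$ and $\zeta$ share a block. For distinct $\xi,\xi'$ in the block of
$\zeta$, the swap $(\xi\ \zeta)$ carries
$r(\xi)-r(\xi')=F((\xi\ \zeta)I_0)-F((\xi'\ \zeta)I_0)$ to $1/M(\xi',\zeta)$, so
$r(\xi)\ne r(\xi')$. The same holds for large roots.

\emph{Step 5: several blocks.}
Assume $s>t$, so that every block has at least two small roots. (For $s<t$,
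transpose the argument of this step.) Put
$Z(\xi,\zeta)=1-(r(\zeta)-r(\xi))M(\xi,\zeta)$. Take swaps $(\xi_i\ \zeta_i)$ in
distinct blocks, and abbreviate $M(\xi_i,\zeta_j)$ to $M_{ij}$, and likewise
for~$Z$. Then $Z_{ii}=0$. By \eqref{eq:jump} and \eqref{eq:add}, the matrix
$(M_{ij})^{-1}(Z_{ij})$ has trace zero, so $\det(M_{ij}+\epsilon Z_{ij})$ has no
term linear in $\epsilon$.

For two blocks this says that $Z_{12}M_{21}+M_{12}Z_{21}=0$, for all choices of
the four roots. Note that $Z=1$ wherever $M=0$. So either all entries of $M$
between the two blocks vanish, or none do. In the latter case call the blocks
\emph{linked}. Then $Z_{12}/M_{12}=-Z_{21}/M_{21}$ depends only on the blocks, and
\[
1/M_{ij}=r(\zeta_j)-r(\xi_i)+\kappa_{ij},\qquad\kappa_{ji}=-\kappa_{ij}.
\]

For three blocks, the two-block relations leave only the two $3$-cycles in the
determinant. So $M_{12}M_{23}M_{31}+M_{21}M_{32}M_{13}$ has derivative zero in
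the direction~$Z$.

Suppose that block $2$ is linked to blocks $1$ and $3$, which are not linked to
each other. Then $M_{12}M_{23}+M_{21}M_{32}=0$. This is impossible, since
changing $\xi_1$ changes $M_{12}$ and none of the other factors. So linkage is an
equivalence relation, and it is invariant under $\sigma_0$. If it has $d$
classes, they are the level sets of $[w/d]$, and so $\Phi$ commutes with
multiplication by $[w/d]$. Comparing profiles shows that $w/d$ is a period of
$B$. Hence $d=1$, and all blocks are linked.

With $\kappa=\kappa_{12}+\kappa_{23}+\kappa_{31}$, the three-block relation now
reads
\[
\kappa\,(M_{12}M_{23}M_{31}-M_{21}M_{32}M_{13})=0 .
\]
If $\kappa\ne0$, then $M_{12}/M_{13}$ is independent of $\xi_1$, which forces
$r(\zeta_3)+\kappa_{13}=r(\zeta_2)+\kappa_{12}$. Adding the three cyclic versions
of this equation gives $-\kappa=\kappa$. So $\kappa=0$ in all cases. After adding
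to $r$ a suitable constant on each block, \eqref{eq:cauchy} therefore holds for
all $\xi$ and $\zeta$.

\emph{Step 6: conclusion.}
Normalize $r$ by $\sum_\xi r(\xi)=0$. Then $r$ is unique, hence equivariant under
the Galois group over $K$. So $r(\xi)=r_0(\xi)$ and $r(\zeta)=r_1(\zeta)$ for some
$r_0\in L_0$ and $r_1\in L_1$, and \eqref{eq:cauchy} becomes \eqref{eq:key}. If
$r_0$ or $r_1$ were in $K$, then \eqref{eq:key} would show that $\Phi$ has rank
one over $K$. This contradicts \eqref{eq:notK}, applied to the difference of two
adjacent exits.
\end{proof}

Identify the map $u\mapsto T(gu)f$ with $f\otimes g\in L_1\otimes_KL_0$, as the
nondegeneracy of the trace permits. Operations of the form
$\Psi\mapsto r_1\Psi-\Psi r_0$ commute with each other. So if $(r_0,r_1,f,g)$ and
$(r_0',r_1',f',g')$ both satisfy \eqref{eq:key}, then
\begin{equation}\label{eq:tensor}
r_1'f\otimes g-f\otimes r_0'g=r_1f'\otimes g'-f'\otimes r_0g' .
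\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Corollary~\ref{cor:chr} shows that the condition is sufficient. For necessity, we
may assume that $P=P^\to$ and $Q=Q^\downarrow$. Take $r_0,r_1$ from
Proposition~\ref{prop:key}, with $f=f_P$ and $g=g_Q$, and put
$v=(l,m)=(\ord r_0,\ord r_1)$.

We may subtract the same element of $K$ from $r_0$ and $r_1$. Making the trace of
$r_0$ zero ensures that $s\nmid l$. If then $l/s<m/t$, make the trace of $r_1$
zero instead. This preserves $l$, does not decrease $m$, and ensures that
$t\nmid m$; now reflect. Reflection interchanges $X$ with $Y$, $f$ with $g$, and
$\cE$ with its orthogonal complement. It therefore transposes $M$ and replaces
$(r_0,r_1)$ by $(-r_1,-r_0)$. So we may assume that
\[
s\nmid l,\qquad \Delta:=tl-sm\ge0 .
\]
Translation by $p$ replaces $f,g,\Phi$ by $[p]f$, $[-p]g$, $[p]\Phi[-p]$, and so
preserves \eqref{eq:key}. We may thus also assume that $Q=(0,Q_y)$ and
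$P=(P_x,m)$.

\emph{Step 1: $v$ is a slide.}
Rewrite \eqref{eq:key} as $r_1\Phi(u/r_0)-\Phi(u)=T(gu/r_0)f$. The three terms
have profiles $\eta(x-l)+m$, $\eta(x)$ and $m+t\lceil(x-l)/s\rceil$. These define
the barriers $B+v$, $B$ and $A+v$. Each profile is at least the minimum of the
other two, so each barrier lies in the union of the other two.

Call a point of a barrier a \emph{tip} if its south and east neighbors are
outside that barrier. Since $w$ is minimal, $B\ne B+v$. So some tip of
$B\cup(B+v)$ lies in just one of these two sets. It must lie in $A+v$ and be a
tip of it, so it is congruent to $v$. Whichever of $B$ and $B+v$ contains $v$
contains $A+v$, and therefore strictly contains the other. As $\Delta\ge0$, we
conclude that $v\notin B$, $B+v=B\cup(A+v)$, and $\Delta>0$.

Suppose that $v+(-1,1)\notin B$, so $\eta(l-1)\ge m+2$. Then $v$ and $v-E$ are
exits of $B+v$, so $(0,0)$ and $(-1,0)$ are exits of $B$. Taking $u=1$ and
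$u=1/X$ in \eqref{eq:key} gives
\[
r_1=T(g)f+O(Y^{m+2}),\qquad r_1/(1-Y)=T(g/X)f+O(Y^{m+2}).
\]
Both $T(g)$ and $T(g/X)$ lie in $\C[[z]]$, and $z=O(Y^2)$. So $1/(1-Y)$ is
constant modulo $Y^2$, which is false. Hence $v$ is a slide. In particular
$B+v\subset B+(1,-1)$, so
\begin{equation}\label{eq:area}
0<\Delta\le s+t .
\end{equation}

\emph{Step 2: a second solution of \eqref{eq:key}.}
As in the proof of Theorem~\ref{thm:slide}, the exits $e$ with $e+v$ free are,
modulo $w$, the points $(-i,0)$ with $0\le i<q$, for some $q\ge1$. For these
exits, forced steps give $[e+v]-\Phi[e+v]=f_{e+v}=f_v$. For any other exit $e$,
the point $e+v$ is also an exit, and the difference is zero. By \eqref{eq:dual},
\[
[v]\Phi(u)-\Phi([v]u)=T(g_*u)f_v,\qquad\text{where }
g_*=\sum_{0\le i<q}g_{(-i,-1)} .
\]
So \eqref{eq:tensor} gives
$[v]f\otimes g-f\otimes[v]g=r_1f_v\otimes g_*-f_v\otimes r_0g_*$. The left side
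has rank two by \eqref{eq:notK}. Hence $g_*=(\lambda+\mu[v])g$ with
$\lambda,\mu\in K$. Apply to the second factors a $K$-linear functional that
sends $g$ to $-\mu$ and $[v]g$ to $\lambda$. It kills $g_*$, and with
$R=\lambda+\mu[v]$ we obtain
\begin{equation}\label{eq:R}
R=g_*/g\ \text{ in }L_0,\qquad R\in K^\times\cdot f_v/f\ \text{ in }L_1 .
\end{equation}

\emph{Step 3: the endpoints.}
We have $(0,-1)^\downarrow=(0,\eta(-1)-1)$ and $Q_y\le\eta(-1)-1$. By
\eqref{eq:expand}, $g_*/g=1+cX+O(X^2)$, where $c=\eta(-1)-1-Q_y$ if $q=1$, and
$c=\eta(-1)-Q_y$ if $q\ge2$. So $c$ is a nonnegative integer, and $c=0$ only if
$q=1$ and $Q=(0,-1)^\downarrow$. Similarly, writing $P=v^\to+dE$ with $d\in\Z$,
\begin{equation}\label{eq:ratio}
f_v/f=(1-Y)^{-d}\bigl(1-(h_{v^\to}-h_P)Y^2+O(Y^3)\bigr).
\end{equation}

Suppose that $c>0$. Since $s\nmid l$, the first part of \eqref{eq:R} forces
$\lambda=1+O(z)$ and $\mu[v]=c\,XY^j(1+O(z))$, where $(1,j)\equiv v$. Thus
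$\Delta=t-sj$, and in $L_1$
\[
R=1+O(Y^t)+c(1-Y)Y^j\bigl(1+O(Y^t)\bigr).
\]
By the second part of \eqref{eq:R}, the order of this series is a multiple of
$t$. If the order is zero, the series is a constant multiple of \eqref{eq:ratio}
modulo $Y^t$. Each value of $j$ now leads to a contradiction.
\begin{itemize}
\item If $j<0$, then $j=-1$ by \eqref{eq:area}, and $\ord R=-1$ is not a multiple
of $t$.
\item If $j=0$, the linear terms give $d=-c/(1+c)$, which is not an integer.
\item If $j\ge2$, the linear terms give $d=0$. Then $f=f_v$ and $R\in K$,
contrary to \eqref{eq:notK}.
\item If $j=1$, then $t>s\ge2$, so we may compare the terms in both $Y$ and
$Y^2$. They give $d=c$ and $h_{v^\to}-h_P=\binom{c+1}{2}+c\ge2$. But
$B\subset B+(1,1)$ says that $\eta$ is strictly increasing. The only exit two
rows above $v^\to$ that a path could reach is then directly above it, so
$h_{v^\to}\le1$.
\end{itemize}
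Therefore $c=0$, $q=1$ and $Q=(0,-1)^\downarrow$. Now $g=g_*$, so $\lambda=1$ and
$\mu=0$. By \eqref{eq:R} and \eqref{eq:ratio}, $d=0$; that is, $P=v^\to$.

\emph{Step 4: the barrier.}
Since $q=1$, the barriers $B$ and $B+v$ differ in only one column per period, so
\eqref{eq:column} holds. Also $\eta(0)=0$. The function $\psi(x)=s\eta(x)-tx$ on
$\Z/s\Z$ therefore satisfies $\psi(x)-\psi(x-l)=-\Delta$ for all $x\ne l$. This
cannot hold throughout a coset of the subgroup generated by $l$, so
$\gcd(l,s)=1$. It follows that $\psi(-il)=i\Delta$ for $0\le i<s$.

Choose $k$ with $0<k<s$ and $kl\equiv1\pmod s$. Then
$\psi(x)=\Delta(s\lceil kx/s\rceil-kx)$, or equivalently
\[
\eta(x)=\alpha x+\Delta\lceil kx/s\rceil,\qquad\alpha=(t-\Delta k)/s .
\]
As $k<s$, the number $\alpha$ is one of the risers, hence a nonnegative integer.
So $B$ is a Christoffel barrier, and $v=(l,\eta(l)-\Delta)$ is its base point.
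\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stair}]
The origin is a tip of every Christoffel barrier, and for $s\ge2$ the risers take
two values that differ by $\Delta$. So a translate of $A$ is a Christoffel
barrier only if it is $A$ itself, with $\Delta=t$, $\alpha=0$, $k=1$ and
$v\equiv(1,0)$. No other free point leads to $(1,0)$ or $(0,-1)$ under
$P\mapsto P^\to$ or $Q\mapsto Q^\downarrow$, and reflection preserves this pair
of endpoints. Part~1 now follows from Theorem~\ref{thm:converse}.

The count in part~2 is $\sum_{P\in\mathcal P}G(P,Q+nw)$ with
$\mathcal P=\{(1,i):0\le i<t\}$, and the stated condition says that
$Q^\downarrow\equiv Q':=(1,-1)$. It is sufficient by part~1 of
Theorem~\ref{thm:slide}. Conversely, suppose that $Q=Q^\downarrow$ gives a closed
form. Apply Proposition~\ref{prop:key} to $Q$ and to $Q'$, so that
\eqref{eq:tensor} holds with $f'=f$. Reducing the first factors modulo $Kf$ gives
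$r_1'f\otimes g_Q=r_1f\otimes g_{Q'}$. Since $r_1'\notin K$, we get
$g_Q\in Kg_{Q'}$. After shifting $Q$ by a multiple of $w$, we have
$g_Q/g_{Q'}=1+O(X^s)$, and \eqref{eq:expand} gives $Q=Q'$.
\end{proof}

\end{document}
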